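\documentclass[11pt]{article}
\usepackage[a4paper,vmargin=3.2cm,hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\HRabi}[1]{H_{\text{\upshape Rabi}}^{#1}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\tp}{{}^{t}\!}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conject}[thm]{Conjecture}
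\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Irrationality of the non-Juddian eigenvalues of the asymmetric quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the arithmetic nature of the eigenvalues of the asymmetric quantum Rabi model (AQRM). Its Juddian eigenvalues are cut out by polynomial equations with rational coefficients, the constraint relations. We prove that no other part of the spectrum has this property: in the space of parameters and energies, an algebraic set defined over $\Q$ on which the energy is always an eigenvalue consists of Juddian points. In particular, for rational parameters an eigenvalue is rational if and only if it is Juddian, and non-Juddian exceptional eigenvalues do not occur. For the symmetric model with rational parameters we show that a non-Juddian eigenvalue is not quadratic either, and that if it is algebraic, fewer than half of its conjugates are eigenvalues of the same parity. The proofs rest on a strict inequality of Schneider--Lang type for differential systems of rank two with arbitrary algebraic exponents. It also applies to Mathieu and spheroidal eigenvalues.

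\smallskip\noindent\textbf{2020 Mathematics Subject Classification:} \textit{Primary} 11J72, \textit{Secondary} 11J81, 34L40, 34M03, 81Q10.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and overview}

The quantum Rabi model (QRM) couples a two-level system to one bosonic mode, and it is the basic model of the interaction of light and matter. Adding a bias gives the asymmetric quantum Rabi model (AQRM), with Hamiltonian
\begin{equation}\label{eq:H}
 \HRabi{\e}=a^\dag a+\Delta\sigma_z+g\sigma_x(a^\dag+a)+\e\sigma_x .
\end{equation}
Here $[a,a^\dag]=1$, $\sigma_x$ and $\sigma_z$ are Pauli matrices, $g,\Delta>0$ and $\e$ is real. The QRM is the case $\e=0$. It commutes with the parity $\sigma_z(-1)^{a^\dag a}$.

The spectrum has an algebraic part, which goes back to Judd \cite{Judd} and Ku\'s \cite{Kus} and was found for $\e\ne0$ by Li and Batchelor \cite{LB}. The number $\lambda=N\pm\e-g^2$ is an eigenvalue with an elementary eigenfunction exactly when
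\begin{equation}\label{eq:constraint}
 P_N^{(N,\pm\e)}((2g)^2,\Delta^2)=0,
\end{equation}
where the \emph{constraint polynomial} $P_N^{(N,\e)}$ has coefficients in $\Z[\e]$. Such eigenvalues are called \emph{Juddian}, or quasi-exact (cf.\ \cite{Turbiner}). Kimoto, Reyes-Bustos and Wakayama \cite{KRW} proved that the degenerate eigenvalues are precisely the Juddian ones with $2\e\in\Z$. The rest of the spectrum consists of the \emph{non-Juddian exceptional} eigenvalues, which are also of the form $N\pm\e-g^2$ with $N\in\Z_{\ge0}$ (see \cite{MPS,KRW}), and of the \emph{regular} eigenvalues, which are the zeros of Braak's $G$-function \cite{Braak} shifted by $-g^2$. Both kinds are known only as solutions of transcendental equations.

It is natural to ask whether the constraint relations are the whole algebraic part of the spectrum. That an equation is transcendental does not prevent it from having rational solutions, or its zero set from containing an algebraic variety. The question belongs to the number theoretical study of the model called for in \cite{KRW}. The introduction of that paper states that the constraint relation for non-Juddian exceptional eigenvalues is not polynomial, and \S5.2 there asks how many such eigenvalues occur for given parameters.

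Later work has clarified the hidden symmetry at half-integral bias \cite{MBB,RBW,KD}, the distribution of the eigenvalues \cite{Rudnick,BL} and the distribution of the Juddian points \cite{KR}. Reyes-Bustos and Wakayama \cite{RW} placed the spectrum at half-integral bias on a hyperelliptic curve and pointed to connections with Diophantine geometry. To our knowledge, however, nothing has been proved about the arithmetic nature of the non-Juddian eigenvalues. The purpose of this paper is to answer the question above, for every bias.

The eigenvalue problem makes sense for complex parameters and depends only on the point $(g^2,\Delta^2,\e,\lambda)$ of $\cX=(\C^\times)^2\times\C^2$. Let $\cS\subset\cX$ be the set where $\lambda$ is an eigenvalue, and let $\cJ\subset\cS$ be the set where it is a Juddian eigenvalue (Definition \ref{dfn:SJ}). By \eqref{eq:constraint}, $\cJ$ is a union of algebraic sets defined over $\Q$. Our main result is the converse.

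\begin{thm}\label{thm:main}
Every algebraic subset of $\cX$ that is defined over $\Q$ and contained in $\cS$ is contained in $\cJ$.
\end{thm}

Thus any system of polynomial equations over $\Q$ that guarantees an eigenvalue describes only Juddian eigenvalues. For finite sets the theorem gives the following.

\begin{cor}\label{cor:rational}
Let $g,\Delta>0$, and suppose that $g^2$, $\Delta^2$ and $\e$ are rational.
\begin{enumerate}[$(1)$]
\item If all complex roots of a non-zero polynomial with rational coefficients are eigenvalues of $\HRabi{\e}$, then they are all Juddian.
\item An eigenvalue of $\HRabi{\e}$ is rational if and only if it is Juddian. In particular, all regular eigenvalues are irrational, and there are no non-Juddian exceptional eigenvalues.
\end{enumerate}
\end{cor}

For the QRM we can say more.

\begin{thm}\label{thm:QRM}
Let $g,\Delta>0$ and let $\lambda$ be a non-Juddian eigenvalue of $\HRabi{0}$. Then $[\Q(g^2,\Delta,\lambda):\Q]\ge3$, the degree being possibly infinite. If $g^2$ and $\Delta$ are rational and $\lambda$ is algebraic of degree $d$, then fewer than $d/2$ of the conjugates of $\lambda$ are eigenvalues of the same parity as $\lambda$.
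\end{thm}

\begin{ex}
A coherent trial state shows that the ground state energy is at most $-g^2-|\e|$, so it is never Juddian. It is therefore irrational for all rational $g,\Delta>0$ and $\e$, and for $\e=0$ it is not quadratic. For $g=3/10$, $\Delta=4/5$, $\e=0$ the relation $4g^2+\Delta^2=1$ gives the rational Juddian eigenvalue $91/100$.
\end{ex}

We expect that non-Juddian eigenvalues are transcendental when the parameters are algebraic. We do not prove this (see Conjecture \ref{conj}).

Both theorems come from a general statement, Theorem \ref{thm:criterion}. It concerns a system of rank two over a number field of degree $d$, with a formal solution at each of two regular singular points. Under an irreducibility hypothesis, the number of complex embeddings for which these two solutions join into a global solution of order $\rho$ is \emph{strictly} less than $\rho d$. This is in the line of the Schneider--Lang theorem \cite{Lang} and its geometric versions \cite{Gasbarri,Herblot}. The strictness is the main point, because the AQRM has $\rho=1$, where the weak inequality says nothing. To obtain it we form an interpolation determinant for the products $y(w)\otimes y(1-w)$, and we also use the fixed point $w=\frac12$. In the product formula for this determinant the terms of size $n^2\log n$ cancel exactly in the critical case. A further saving at each prime of degree one then decides the sign.

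Interpolation determinants are due to Laurent \cite{Laurent}, and our non-vanishing argument is a form of Shidlovskii's lemma \cite{Shidlovskii}. The idea that a singular point which is not apparent obstructs an arithmetic entire solution comes from B\'ezivin and Robba \cite{BR} and Andr\'e \cite{Andre}. We use Andr\'e's theorem itself in one degenerate case.

In \S\ref{sec:heun} we recall the confluent Heun picture. The general criterion is proved in \S\ref{sec:criterion} and applied to the AQRM in \S\ref{sec:proofs}. In \S\ref{sec:further} we discuss the hidden symmetry and the Mathieu and spheroidal equations.

\section{Confluent Heun picture over a number field}\label{sec:heun}

In the Bargmann space, $a^\dag$ and $a$ act as $z$ and $d/dz$. For an eigenvector $\tp(\psi_1,\psi_2)$ with eigenvalue $\lambda$ put
\[
 x=\lambda+g^2,\qquad z=g\zeta,\qquad y=\tp\bigl(\psi_1+\psi_2,\ \Delta(\psi_1-\psi_2)\bigr).
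\]
The eigenvalue equation becomes (cf.\ \cite[\S2]{KRW})
\begin{equation}\label{eq:system}
 \frac{dy}{d\zeta}=A(\zeta)y,\qquad
 A(\zeta)=\mat{-g^2+\dfrac{x-\e}{\zeta+1}&-\dfrac1{\zeta+1}\\[10pt]-\dfrac{\Delta^2}{\zeta-1}&g^2+\dfrac{x+\e}{\zeta-1}}.
\end{equation}
Since $A$ is bounded at infinity, an entire solution has exponential type and so lies in the Bargmann space. The following definition therefore agrees with the usual one for physical parameters.

\begin{dfn}\label{dfn:SJ}
A point $(g^2,\Delta^2,\e,\lambda)\in\cX$ belongs to $\cS$ if \eqref{eq:system} has a non-zero entire solution. It belongs to $\cJ$ if \eqref{eq:system} has a non-zero solution $e^{\mp g^2\zeta}p(\zeta)$ with $p\in\C[\zeta]^2$.
\end{dfn}

The points $\zeta=\mp1$ are regular singular, with exponents $0$ and $x\mp\e$. The Wronskian of two solutions is a constant multiple of
\begin{equation}\label{eq:wronskian}
 W(\zeta)=(1+\zeta)^{x-\e}(1-\zeta)^{x+\e}.
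\end{equation}
At infinity there is a formal fundamental matrix
\begin{equation}\label{eq:formal}
 \hat F(\zeta)\diag\bigl(e^{-g^2\zeta}\zeta^{x-\e},\ e^{g^2\zeta}\zeta^{x+\e}\bigr),\qquad \hat F\in I+\zeta^{-1}\Mat_2(\C[[\zeta^{-1}]]).
\end{equation}
The substitution $y\mapsto\tp(y_2(-\zeta),\Delta^2y_1(-\zeta))$ changes $\e$ into $-\e$ and exchanges the two finite singular points.

By \eqref{eq:formal}, a Juddian solution has $\deg p=x\mp\e$. For a fixed degree, its existence is a rank condition on a matrix with entries in $\Q[g^2,\Delta^2,\e,\lambda]$. Hence $\cJ$ is a locally finite union of algebraic sets defined over $\Q$. In particular it is closed, and it is stable under Galois conjugation.

\subsection{Local solutions and the monodromy at infinity}

The first lemma is the construction of Juddian solutions in \cite[\S2.1]{KRW}. We repeat the argument since our parameters are complex.

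\begin{lem}\label{lem:unique}
If all solutions of \eqref{eq:system} are holomorphic at one of the points $\zeta=\pm1$, then the parameters belong to $\cJ$.
\end{lem}

\begin{proof}
By symmetry we may take the point $\zeta=-1$. By \eqref{eq:wronskian}, $N=x-\e\in\Z_{\ge0}$. The values of holomorphic solutions at $-1$ lie in the kernel of the residue of $A$, which is a line. So $W(-1)=0$ and $N\ge1$. The residue then has the simple eigenvalues $0$ and $N$, and there is a solution with $y(-1)\ne0$. With $\eta=\zeta+1$, the vector $\phi=e^{g^2\zeta}y$ satisfies
\[
 \eta\phi_1'=N\phi_1-\phi_2,\qquad (\eta-2)\phi_2'=\bigl(N+2\e+2g^2(\eta-2)\bigr)\phi_2-\Delta^2\phi_1 .
\]
The first equation shows that $\phi_2$ has no term $\eta^N$. Truncate $\phi_1$ and $\phi_2$ to degree less than $N$, and add $2g^2\Delta^{-2}c\,\eta^N$ to the first component, where $c$ is the coefficient of $\eta^{N-1}$ in $\phi_2$. The result is a non-zero polynomial solution of both equations.
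\end{proof}

Consider a point of $\cS\setminus\cJ$ with coordinates in a number field $K$. By the lemma, the power series solutions at $\zeta=\pm1$ form a line. They are determined by linear equations over $K$, so this line is spanned by some
\begin{equation}\label{eq:ypm}
 y_\pm\in K[[\zeta\mp1]]^2 .
\end{equation}
Let $\sigma:K\to\C$ be an embedding. If the conjugate point lies in $\cS$, it has an entire solution $f_\sigma$, unique up to a scalar, and the expansions of $f_\sigma$ at $\pm1$ are non-zero multiples of $y_\pm^\sigma$.

\begin{lem}\label{lem:stokes}
If the monodromy of \eqref{eq:system} around infinity is trivial, then $x\pm\e\in\Z$.
\end{lem}

\begin{proof}
This monodromy is conjugate to $DS_1S_2$, where $D=\diag(e^{2\pi i(x-\e)},e^{2\pi i(x+\e)})$ and the Stokes matrices $S_1,S_2$ are unipotent, one upper and one lower triangular \cite[Ch.~8]{PS}. If $DS_1=S_2^{-1}$, comparing diagonals gives $D=I$.
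\end{proof}

\section{Determinant estimates for entire solutions}\label{sec:criterion}

In this section $K$ is a number field of degree $d$, and we consider an arbitrary system
\begin{equation}\label{eq:general}
 \frac{dy}{dw}=A(w)y,\qquad A\in\Mat_2(K(w)).
\end{equation}
A regular singular point $a\in K$ is called \emph{apparent} if all local solutions are meromorphic. Equivalently, there is a fundamental matrix in $GL_2(K((w-a)))$. Ordinary points are counted as apparent.

If $y$ and $\tilde y$ are solutions, the matrix $Y=y(w)\,\tp\tilde y(1-w)$ satisfies
\begin{equation}\label{eq:tensor}
 \frac{dY}{dw}=A(w)Y-Y\,\tp A(1-w).
\end{equation}
Put $s=w-\frac12$, $u=s^2$ and $t=w(1-w)=\frac14-u$. Write $Y=Y^++sY^-\Omega$, with $Y^+$ symmetric, $Y^-$ scalar and $\Omega=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Write also $A=A_e+sA_o$ with $A_e,A_o\in\Mat_2(K(u))$. Then \eqref{eq:tensor} reads
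\begin{equation}\label{eq:folded}
\begin{aligned}
 2\frac{dY^+}{du}&=Y^-(A_e\Omega-\Omega\,\tp A_e)+A_oY^++Y^+\,\tp A_o,\\
 \Bigl(2u\frac{dY^-}{du}+Y^--u(\tr A_o)Y^-\Bigr)\Omega&=A_eY^+-Y^+\,\tp A_e .
\end{aligned}
\end{equation}
This is a system $d\bY/dt=R(t)\bY$ over $K(t)$ for $\bY=\tp(Y^+_{11},Y^+_{12},Y^+_{22},Y^-)$. We call it the \emph{folded system}. It is the tensor induction of \eqref{eq:general} along $w\mapsto t$.

\begin{thm}\label{thm:criterion}
Suppose that \eqref{eq:general} is at worst regular singular at $w=0$ and $w=1$, that $w=\frac12$ is apparent, and that the folded system is irreducible over $K(t)$. Let $y_0\in K((w))^2$ and $y_1\in K((w-1))^2$ be non-zero formal solutions, and let $\rho>0$. Denote by $\Sigma$ the set of embeddings $\sigma:K\to\C$ for which the conjugate system has a solution $f$ such that
\begin{enumerate}[\upshape(i)]
\item $f$ is meromorphic on $\C$ with finitely many poles, and $|f(w)|\le\exp(C|w|^\rho)$ for some $C$ and all large $|w|$;
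\item the expansions of $f$ at $0$ and $1$ are non-zero multiples of $y_0^\sigma$ and $y_1^\sigma$.
\end{enumerate}
Then $\#\Sigma<\rho d$.
\end{thm}

The proof occupies the rest of this section. We write $[t^k]\varphi$ for the coefficient of $t^k$ in $\varphi$, $(a)_k$ for the Pochhammer symbol and $(a)_+=\max(a,0)$. For a prime $\fp$ of $K$ we put $|\xi|_\fp=(N\fp)^{-\ord_\fp\xi}$. Constants, explicit or implied, never depend on the large integer $n$ introduced below.

\subsection{Local solutions of the folded system}

The hypotheses and the set $\Sigma$ are unchanged by a gauge transformation $y\mapsto Gy$ with $G\in GL_2(K(w))$.

\begin{lem}\label{lem:normal}
We may assume that $A$ is holomorphic at $\frac12$, and that for $a=0,1$ we have $y_a=\tp(1,0)+O(w-a)$ and
\[
 (w-a)A(w)=\mat{0&*\\0&\theta_a}+O(w-a),\qquad\theta_a\notin\Z_{>0}.
\]
\end{lem}

\begin{proof}
Take $a=0$. Some lattice $\mathcal L\subset K((w))^2$ is stable under $w\,d/dw-wA$. Choose a basis of $\mathcal L$ of the form $(w^{-\nu}y_0,v)$. For $m\ge\nu$, the lattice $K[[w]]y_0+w^m\mathcal L$ is also stable and has the basis $(y_0,w^mv)$. In this basis the system has the stated shape. The number $\theta_0$ drops by one when $m$ grows by one, so $\theta_0\notin\Z_{>0}$ for large $m$. We argue in the same way at $1$, and at $\frac12$ we use a formal fundamental matrix as a basis. The required properties persist under small changes of these three formal bases, and by weak approximation one element of $GL_2(K(w))$ is close to all three.
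\end{proof}

\begin{lem}\label{lem:frobenius}
Let $\mathcal R$ be a domain of characteristic zero, and let $B=\sum B_jt^j\in\Mat_r(\mathcal R[[t]])$ with $B_0=\left[\begin{smallmatrix}0&*\\0&\theta I_{r-1}\end{smallmatrix}\right]$ and $\theta\notin\Z_{>0}$. Then $t\,dy/dt=By$ has a unique power series solution $y$ with constant term $\tp(1,0,\dots,0)$. Let $\tp(1,h)$ be $y$ divided by its first component. Then
\[
 k!\,(1-\theta)_k\,[t^k]y\in\mathcal R^r,\qquad [t^k]h\in\mathcal R\bigl[(1-\theta)_k^{-1}\bigr]^{r-1}.
\]
\end{lem}

\begin{proof}
We have the recursion
\begin{equation}\label{eq:recursion}
 (k-B_0)[t^k]y=\sum_{j\ge1}B_j[t^{k-j}]y,
\end{equation}
and $k(k-\theta)(k-B_0)^{-1}$ has entries in $\mathcal R$. This proves the first inclusion. In terms of the blocks of $B$ we have $th'=b_{21}+b_{22}h-hb_{11}-hb_{12}h$ and $h(0)=0$. So $(k-\theta)[t^k]h$ is a polynomial over $\mathcal R$ in the earlier coefficients of $h$.
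\end{proof}

We apply the lemma three times. Let $w(t)=\frac12(1-\sqrt{1-4t})\in t\Z[[t]]$. The series
\[
 y^{(0)}(t)=y_0(w(t)),\qquad y^{(1)}(t)=y_1(1-w(t))
\]
solve systems $t\,dy/dt=B^{(a)}y$ as in the lemma, with $r=2$ and $\theta=\theta_a$. Each $B^{(a)}$ is obtained by substituting $w(t)$ in a rational matrix that is holomorphic at $0$. Let $e^{(a)}$ be $y^{(a)}$ divided by its first component.

At $u=0$, \eqref{eq:folded} has the form $u\,d\bY/du=R_*(u)\bY$, where $R_*$ is holomorphic and $R_*(0)$ has rank one and trace $-\frac12$. A row vector $u^{1/2}\kappa$ solves the dual system if and only if
\begin{equation}\label{eq:kappa}
 u\frac{d\kappa}{du}=-\kappa\bigl(R_*+\tfrac12\bigr).
\end{equation}
Choose $K$-linear coordinates $Q_0,\dots,Q_3$ on row vectors $Q$ in which $-R_*(0)-\frac12$ is $\diag(0,-\frac12,-\frac12,-\frac12)$. The lemma, with $r=4$ and $\theta=-\frac12$, gives a solution $\kappa$ of \eqref{eq:kappa} that is a unit multiple of $(1,\eta_1,\eta_2,\eta_3)$, where $\eta_i\in K[[u]]$. For a solution $\bY$ of the folded system the product $u^{1/2}\kappa\bY$ is constant. Hence
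\begin{equation}\label{eq:annihilate}
 \kappa\bY=0\quad\text{for every solution $\bY$ holomorphic at }u=0 .
\end{equation}

We call a prime $\fp$ of $K$ \emph{good} if it is odd and the coefficients of $B^{(0)}$, $B^{(1)}$, $R_*$, and of the above change of coordinates and its inverse, are all $\fp$-integral. All but finitely many primes are good. A good prime $\fp\mid p$ is called \emph{split} if $K_\fp=\Q_p$.

\begin{lem}\label{lem:pochhammer}
Let $\theta\in K\setminus\Z_{>0}$ and let $\fp\mid p$ be fixed. Then $\ord_\fp(1-\theta)_k=O(k)$. If $K_\fp=\Q_p$ and $\theta$ is $\fp$-integral, then
\[
 \ord_\fp(1-\theta)_k=\frac{k}{p-1}+O(\log 2k).
\]
\end{lem}

\begin{proof}
Taking norms shows that $\ord_\fp(m-\theta)=O(\log2k)$ for $1\le m\le k$. For $j\ge1$, the integers $m$ with $\ord_\fp(m-\theta)\ge j$ lie in one class modulo $p^{\lceil j/e\rceil}$, where $e=\ord_\fp p$. Under the additional hypotheses they form exactly one class modulo $p^j$. Summing over $j$ gives both statements.
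\end{proof}

It follows that $y^{(0)}$, $y^{(1)}$ and $\kappa$ have positive radius of convergence at every place of $K$, and hence so do $e^{(a)}$ and $\eta_i$. At the archimedean places this is the convergence of Frobenius solutions. At a prime $\fp$, \eqref{eq:recursion} gives $|k!(1-\theta)_k[t^k]y|_\fp\le C^k$ by induction, and we apply Lemma \ref{lem:pochhammer} to $\theta$ and to $0$.

\subsection{The determinant and its non-vanishing}

Let $Q\in K[t]^4$ be a row vector. For $v,v'\in K[[t]]^2$ put $Q(v,v')=Q\bY$, where $\bY$ is the coordinate vector of the matrix $v\,\tp v'$ and $s=w(t)-\frac12$. Since $2s$ is a unit in $\Z[[t]]$, this identifies $K[[t]]^4$ with the bilinear forms on $K[[t]]^2$, by a matrix with entries in $\Z[\frac12][[t]]$. Put $v_1=\tp(1,0)$ and $v_2=\tp(0,1)$. For $n\ge2$ we consider the following $12n$ linear forms in $Q$:
\begin{align*}
 \text{(a)}\quad&[t^k]\,Q(e^{(0)},e^{(1)}), &&0\le k<4n,\\
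 \text{(b)}\quad&[t^k]\,Q(v_2,e^{(1)}), &&0\le k<n,\\
 \text{(c)}\quad&[t^k]\,Q(e^{(0)},v_2), &&0\le k<n,\\
 \text{(d)}\quad&[u^k]\,(Q_i-\eta_iQ_0), &&0\le k<2n,\quad i=1,2,3.
\end{align*}

\begin{prop}\label{prop:rank}
There is an integer $c$, independent of $n$, such that these forms are linearly independent on the vectors $Q$ of degree less than $3n+c$.
\end{prop}

\begin{proof}
Let $\Lambda\subset K[t]^4$ be their common kernel. It is the submodule defined by
\begin{gather*}
 Q(e^{(0)},e^{(1)})\equiv0\bmod t^{4n},\qquad Q(v,e^{(1)})\equiv Q(e^{(0)},v)\equiv0\bmod t^n\quad(v\in K[[t]]^2),\\
 Q\in K[[u]]\kappa+u^{2n}K[[u]]^4 .
\end{gather*}
Since $(e^{(a)},v_2)$ is a basis of $K[[t]]^2$, the codimension of $\Lambda$ is $6n+6n=12n$.

Choose a non-zero polynomial $q$, divisible by $tu$, such that $qR$ is polynomial. Put $\delta Q=q\,(dQ/dt+QR)$. Then $\deg\delta Q\le\deg Q+c_0$ for a constant $c_0\in\Z_{>0}$. With $\nabla_a=t\,d/dt-B^{(a)}$ we have
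\[
 (\delta Q)(v,v')=\frac qt\Bigl(t\frac d{dt}Q(v,v')-Q(\nabla_0v,v')-Q(v,\nabla_1v')\Bigr).
\]
The operator $\nabla_a$ preserves $K[[t]]^2$ and $K[[t]]e^{(a)}$, so $\delta$ preserves the conditions at $t=0$. By \eqref{eq:kappa} it preserves the condition at $u=0$. Thus $\delta\Lambda\subset\Lambda$.

Let $0\ne Q\in\Lambda$. By irreducibility, $Q,\delta Q,\delta^2Q,\delta^3Q$ are linearly independent over $K(t)$. The submodule of $\Lambda$ that they span has codimension in $K[t]^4$ equal to the degree of their determinant. Therefore
\begin{equation}\label{eq:mindegree}
 12n\le4\deg Q+6c_0 .
\end{equation}
Now take a reduced basis of $\Lambda$, that is, one whose leading coefficient vectors are linearly independent. Its degrees satisfy $d_1+\dots+d_4=12n$. By \eqref{eq:mindegree} each $d_i$ is at least $3n-\frac32c_0$, and so each is at most $3n+\frac92c_0$. For $D=3n+5c_0$, the elements of $\Lambda$ of degree less than $D$ thus form a space of dimension $\sum(D-d_i)=4D-12n$. This proves the proposition with $c=5c_0$.
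\end{proof}

Consider the matrix whose rows are the forms (a)--(d) and whose columns correspond to the vectors $t^j\mathbf e_i$, where $0\le j<3n+c$ and $\mathbf e_1,\dots,\mathbf e_4$ is the standard basis. We fix a non-zero $12n\times12n$ minor $\tau_n\in K$. By Laplace expansion,
\begin{equation}\label{eq:laplace}
 \tau_n=\sum\pm M'M'',
\end{equation}
where $M'$ is a $6n\times6n$ minor of the rows (a)--(c), and $M''$ is one of the rows (d).

At every fixed place of $K$ the entries of the matrix are bounded by $C^n$, because the series involved have positive radius of convergence. Thus
\begin{equation}\label{eq:trivial}
 \log|\tau_n|\le Cn^2\qquad\text{at every fixed place.}
\end{equation}

\subsection{Estimation of the denominators}

Put
\[
 \Pi_N(\theta)=\prod_{k=1}^{N-1}(1-\theta)_k=\prod_{m\ge1}(m-\theta)^{(N-m)_+},
\]
and define the non-zero elements
\[
 D_n'=\Pi_{3n}(\theta_0)\Pi_n(\theta_0)\Pi_{3n}(\theta_1)\Pi_n(\theta_1),\qquad D_n''=\Pi_{2n}(-\tfrac12),\qquad D_n=D_n'D_n''.
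\]

\begin{prop}\label{prop:integral}
At every good prime, the numbers $D_n'M'$ and $D_n''M''$ are integral.
\end{prop}

\begin{proof}
We prove the corresponding statement for generic coefficients and then specialize. For $M'$, regard $\theta_0,\theta_1$, the other free coefficients of $B^{(0)},B^{(1)}$, and the Taylor coefficients of the $6n$ bilinear forms that give the columns, as indeterminates over $\Z$. Only finitely many of them occur. Let $\mathcal R$ be the resulting polynomial ring. By Lemma \ref{lem:frobenius}, the denominator of $M'$ is a product of the prime elements $m-\theta_a$ of $\mathcal R$. Since $\mathcal R$ is factorial and the situation is symmetric, it suffices to show that the pole of $M'$ along $\theta_0=m$ has order at most $(3n-m)_++(n-m)_+$.

In the localization of $\mathcal R$ at $m-\theta_0$, the non-zero integers are units and $e^{(1)}$ is regular. By Lemma \ref{lem:frobenius}, $[t^j]y^{(0)}$ is regular for $j<m$ and has at most a simple pole for $j\ge m$. We make three row operations of determinant $1$.

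First replace $e^{(0)}$ by $y^{(0)}$ in (a) and (c). This is allowed because they differ by a scalar series with constant term $1$. Next, using the rows (b), replace the first $n$ rows of (a) by $[t^k]Q(v_1,e^{(1)})$ for $0\le k<n$. These rows and the rows (b) are regular, and they span all forms $[t^k]Q(v,e^{(1)})$ with $k<n$ and $v$ constant. Finally, the row of (a) with index $k\ge n$ is
\[
 \sum_{j=0}^k[t^{k-j}]\,Q\bigl([t^j]y^{(0)},e^{(1)}\bigr),
\]
and we can delete from it all terms with $k-j<n$.

What remains of this row is regular if $k<n+m$, and has at most a simple pole otherwise. So at most $(3n-m)_+$ rows of (a) have a pole. The row of (c) with index $k$ is regular if $k<m$, and has at most a simple pole otherwise. This gives the required bound.

For $M''$, put $b=2n$, and regard $\theta$ and the other coefficients of the system \eqref{eq:kappa} as indeterminates. By the Cauchy--Binet formula it suffices to consider the maximal minors of the forms (d) on the monomial basis of $(K[u]/u^b)^4$, in the coordinates $Q_0,\dots,Q_3$. Their matrix is $[-E\mid I_{3b}]$, with $E$ of size $3b\times b$. Up to sign, its maximal minors are the minors of $E$ of all sizes, and so are the maximal minors of $\left[\begin{smallmatrix}I_b\\E\end{smallmatrix}\right]$. The columns of the latter matrix are the coefficient vectors of $u^j(1,\eta_1,\eta_2,\eta_3)$ modulo $u^b$, for $0\le j<b$. A unitriangular operation replaces them by those of $u^j\kappa$. By Lemma \ref{lem:frobenius}, at most $(b-m)_+$ of these columns have a pole along $\theta=m$, and each such pole is simple. As before, the denominators of the minors are products of the $m-\theta$, so they divide $\Pi_b(\theta)$. It remains to put $\theta=-\frac12$.
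\end{proof}

At the split primes the factor $D_n'$ is larger than necessary.

\begin{prop}\label{prop:split}
For a fixed split prime $\fp\mid p$,
\[
 \log|D_n\tau_n|_\fp\le-\frac{\log p}{p-1}\,n^2+O(n\log n).
\]
\end{prop}

\begin{proof}
In $M'$ we may replace $e^{(0)},e^{(1)}$ by $y^{(0)},y^{(1)}$. Put $\beta=p^{2/(p-1)}$. By Lemmas \ref{lem:frobenius} and \ref{lem:pochhammer},
\[
 \bigl|[t^k]y^{(a)}\bigr|_\fp\le n^C\beta^k\qquad(k<4n).
\]
Hence the entry in a row with index $k$ and a column $t^j\mathbf e_i$ is at most $n^{2C}\beta^{k-j}$ in absolute value. The sum of the row indices is at most $\frac12(16+1+1)n^2=9n^2$. Each $j$ occurs in at most four columns, so its sum over $6n$ columns is at least $\frac92n^2-O(n)$. Therefore
\[
 \log|M'|_\fp\le\frac{9\log p}{p-1}\,n^2+O(n\log n).
\]
On the other hand, Lemma \ref{lem:pochhammer} gives $\ord_\fp\Pi_N(\theta_a)=\frac{N^2}{2(p-1)}+O(N\log N)$, so that
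\[
 \log|D_n'|_\fp=-\frac{10\log p}{p-1}\,n^2+O(n\log n).
\]
Since $D_n''M''$ is integral, the result follows from \eqref{eq:laplace}.
\end{proof}

\subsection{Estimation at the archimedean places}

\begin{prop}\label{prop:small}
For $\sigma\in\Sigma$ we have $\log|\tau_n^\sigma|\le-\frac{12}\rho\,n^2\log n+O(n^2)$.
\end{prop}

\begin{proof}
We omit $\sigma$ from the notation. By Lemma \ref{lem:normal}, the solution $f$ is holomorphic and non-zero at $0$, $\frac12$ and $1$. Multiply it by a polynomial that does not vanish at these points to get an entire function $\tilde f$. Let $F$ be the coordinate vector $\bY$ of $\tilde f(w)\,\tp\tilde f(1-w)$. Its components are even in $s$. So $F$ is an entire function of $t$, and $|F(t)|\le\exp(C|t|^{\rho/2})$ for large $|t|$.

Near $t=0$ we have $QF=\varphi(t)\,Q(e^{(0)},e^{(1)})$, with $\varphi$ holomorphic and $\varphi(0)\ne0$. Near $u=0$, let $F_0,\dots,F_3$ be the coordinates of $F$ dual to $Q_0,\dots,Q_3$. By \eqref{eq:annihilate} we have $F_0=-\sum_{i\ge1}\eta_iF_i$, and so
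\[
 QF=\sum_{i=1}^3F_i\,(Q_i-\eta_iQ_0).
\]
As $F\ne0$ at $u=0$, some $F_i$ with $i\ge1$ does not vanish there. We can therefore replace the rows (a) by the first $4n$ Taylor coefficients of $QF$ at $t=0$, and the rows (d) with this index $i$ by the first $2n$ Taylor coefficients of $QF$ at $t=\frac14$. These operations are triangular and multiply $|\tau_n|$ by $e^{O(n)}$.

Let $t_l=0$ for $0\le l<4n$ and $t_l=\frac14$ for $4n\le l<6n$. We replace the same $6n$ rows by the divided differences
\[
 L_k(Q)=\frac1{2\pi i}\oint_{|t|=r}\frac{Q(t)F(t)\,dt}{(t-t_0)\cdots(t-t_k)}\qquad(0\le k<6n,\ r\ge1).
\]
This is again triangular, with diagonal entries $1$ and $4^{4n}$, so it multiplies $|\tau_n|$ by $e^{O(n^2)}$. Taking $r=1$ shows that all entries are still bounded by $C^n$. Taking $r=n^{2/\rho}$ gives
\[
 |L_k(t^j\mathbf e_i)|\le C^nr^{\,j-k}.
\]
Expand the determinant along the $4n$ rows $L_k$ with $2n\le k<6n$. The sum of these $k$ is $16n^2-2n$. Since $j<3n+c$, the sum of $j$ over any $4n$ columns is at most $10n^2+4cn$. Hence $|\tau_n|\le e^{O(n^2)}r^{-6n^2+O(n)}$, as claimed.
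\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
For every embedding $\sigma$ we have $\log|\Pi_N(\theta)^\sigma|\le\frac12N^2\log N+O(N^2)$. Since $\frac12(9+1+9+1+4)=12$, it follows that
\[
 \log|D_n^\sigma|\le12n^2\log n+O(n^2).
\]
Let $\mathcal P$ be a finite set of split primes. We apply the product formula to $D_n\tau_n\ne0$. At the embeddings in $\Sigma$ we use Proposition \ref{prop:small}, and at the other embeddings \eqref{eq:trivial}. At the finitely many primes that are not good we use \eqref{eq:trivial} and $\log|D_n|_\fp=O(n^2)$. At the primes in $\mathcal P$ we use Proposition \ref{prop:split}, and at all other primes Proposition \ref{prop:integral}. The result is
\[
 0\le12\Bigl(d-\frac{\#\Sigma}\rho\Bigr)n^2\log n+\Bigl(C-\sum_{\fp\in\mathcal P}\frac{\log p}{p-1}\Bigr)n^2+O_{\mathcal P}(n\log n),
\]
where $C$ does not depend on $\mathcal P$.

Suppose that $\#\Sigma\ge\rho d$. Letting $n\to\infty$ gives $\sum_{\fp\in\mathcal P}\frac{\log p}{p-1}\le C$ for every $\mathcal P$. But the Dedekind zeta function of $K$ has a pole at $1$, and so $\sum 1/p$ diverges over the primes of degree one. All but finitely many of these are split. This is a contradiction.
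\end{proof}

The irreducibility hypothesis is automatic when infinity is a ramified singular point.

\begin{cor}\label{cor:ramified}
Suppose that the formal solutions of \eqref{eq:general} at infinity have exponential factors $e^{\pm\gamma\sqrt w}$ with $\gamma\ne0$. Then the folded system is irreducible. Hence, under the remaining hypotheses of Theorem \ref{thm:criterion} with $\rho=\frac12$, we have $\#\Sigma<d/2$.
\end{cor}

\begin{proof}
The exponential factors of \eqref{eq:tensor} are $\exp(\pm\gamma\sqrt w\pm\gamma\sqrt{1-w})$, with leading terms $\gamma(\pm1\pm i)\sqrt w$ in the exponent. Since $t\sim-w^2$, all slopes of the folded system at infinity equal $\frac14$. A subsystem of rank $r$ has irregularity $r/4$. This is an integer \cite[Ch.~3]{PS}, so $r=0$ or $r=4$.
\end{proof}

\section{Algebraic eigenvalues of the AQRM}\label{sec:proofs}

We return to the system \eqref{eq:system}. Its folded system can be reducible, and we shall see that in our situation this forces a generalized parity. We therefore treat systems with a parity first.

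\subsection{The case of a parity}

\begin{prop}\label{prop:parity}
Let $L$ be a number field containing the coordinates of a point of $\cS\setminus\cJ$. Suppose that $M\in GL_2(L(\zeta))$ satisfies $M(\zeta)M(-\zeta)=I$, and that
\[
 (\iota y)(\zeta)=M(\zeta)y(-\zeta)
\]
maps solutions of \eqref{eq:system} to solutions. Then fewer than half of the embeddings $\sigma:L\to\C$ have the property that the conjugate system has a non-zero entire solution fixed by $\iota^\sigma$.
\end{prop}

\begin{proof}
The matrix $M$ is holomorphic at the ordinary point $\zeta=0$. We first show that $\det M(0)=-1$. By \eqref{eq:wronskian},
\[
 \det M(\zeta)=\det M(0)\Bigl(\frac{1-\zeta}{1+\zeta}\Bigr)^{2\e}.
\]
So $\ell=2\e$ is an integer, and $\det M$ tends to $(-1)^\ell\det M(0)$ at infinity. The reflection $\zeta\mapsto-\zeta$ exchanges the exponential factors in \eqref{eq:formal}. Hence
\[
 \hat F(\zeta)^{-1}M(\zeta)\hat F(-\zeta)=\mat{0&\alpha\zeta^{-\ell}\\ \beta\zeta^\ell&0}
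\]
for constants $\alpha,\beta$, and $\iota^2=1$ gives $\alpha\beta=(-1)^\ell$. Thus $\det M$ tends to $-(-1)^\ell$ at infinity, which proves the claim. Since $M(0)^2=I$, the solutions at $\zeta=0$ that are fixed by $\iota$ form a line. It is spanned by some $y_*\in L[[\zeta]]^2$.

Choose a non-zero rational number $\zeta_0$ such that $\pm\zeta_0$ are not poles of $M$, and a matrix $U\in\Mat_2(\Q[\zeta])$ with $U(\zeta_0)=I$ and $U(-\zeta_0)=0$. Put
\[
 T(\zeta)=U(\zeta)+U(-\zeta)M(-\zeta).
\]
Then $T\in GL_2(L(\zeta))$ and $T(-\zeta)=T(\zeta)M(\zeta)$, so that $(Ty)(-\zeta)=(T\iota y)(\zeta)$. The system satisfied by $Ty$ is therefore invariant under $\zeta\mapsto-\zeta$. It descends to a system over $L(w)$, where $w=\zeta^2$.

The descended system is regular singular at $w=0$ and $w=1$, the point $w=\frac12$ is apparent, and the exponential factors at infinity are $e^{\pm g^2\sqrt w}$. It has the formal solutions $Ty_*\in L((w))^2$ and $Ty_+\in L((w-1))^2$, with $y_+$ as in \eqref{eq:ypm}. Suppose that $f_\sigma$ is a non-zero entire solution fixed by $\iota^\sigma$. Then $T^\sigma f_\sigma$ is even. As a function of $w$ it satisfies (i) and (ii) of Theorem \ref{thm:criterion} with $\rho=\frac12$. The proposition follows from Corollary \ref{cor:ramified}.
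\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QRM}]
We may assume that $L=\Q(g^2,\Delta,\lambda)$ is a number field. For $\e=0$, the eigenvectors of parity $\pm$ are the entire solutions fixed by the map $\iota$ with
\[
 M=\pm\mat{0&\Delta^{-1}\\ \Delta&0}.
\]
The eigenspace of $\lambda$ is a line, so it has a definite parity, and we choose the sign accordingly. The identity embedding then has the property in Proposition \ref{prop:parity}, so $1<\frac12[L:\Q]$. If $g^2,\Delta\in\Q$, the embeddings of $L$ correspond to the conjugates of $\lambda$, and the proposition gives the second statement.
\end{proof}

\subsection{The case of general bias}

Recall that an \emph{$E$-function} is a series $\sum c_ks^k/k!$ with algebraic coefficients that satisfies a linear differential equation over $\overline\Q(s)$, and for which the conjugates of $c_k$ and a common denominator of $c_0,\dots,c_k$ are bounded by $C^{k+1}$. We use the following theorem of Andr\'e \cite{Andre}, in the form stated in \cite[Theorem 2.1]{Beukers}.
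\begin{quote}
\emph{The homogeneous linear differential equation of minimal order satisfied by an $E$-function has a basis of holomorphic solutions at every point $s\ne0,\infty$.}
\end{quote}

\begin{thm}\label{thm:orbit}
If a point of $\cX$ has algebraic coordinates and all its Galois conjugates lie in $\cS$, then it lies in $\cJ$.
\end{thm}

\begin{proof}
Suppose that the point is not in $\cJ$, and let $K\subset\C$ be the field generated by its coordinates. For every embedding $\sigma$ we have the entire solution $f_\sigma$ of \S\ref{sec:heun}. We write $f=\tp(f_1,f_2)$ for the one attached to the identity.

Call a solution \emph{hyperexponential} if it equals $\chi p$, where $\chi'/\chi$ is rational and $p$ is a polynomial vector with coprime entries. Non-zero solutions do not vanish at ordinary points. From the local exponents and \eqref{eq:formal} we therefore get, up to a constant factor,
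\begin{equation}\label{eq:hyperexp}
\begin{gathered}
 \chi=e^{\mp g^2\zeta}(1+\zeta)^a(1-\zeta)^b,\\
 a\in\{0,x-\e\},\qquad b\in\{0,x+\e\},\qquad a+b+\deg p=x\mp\e .
\end{gathered}
\end{equation}
An entire solution of this form is Juddian. So $f$ is not hyperexponential.

\smallskip
\emph{Step 1. Neither of the points $\zeta=\pm1$ is apparent.} By symmetry, suppose that $\zeta=1$ is apparent. Normalize $f$ so that its expansion there is $y_+$. We claim that $f_1(1+s)$ is an $E$-function. The conjugate series are entire of exponential type, which bounds the conjugates of the coefficients. A gauge transformation over $K(\zeta)$ makes $\zeta=1$ an ordinary point, and at an ordinary point the derivatives of a solution with algebraic initial values have denominators of geometric growth. Multiplication by rational functions preserves this property, and the claim follows.

Since $f$ is not hyperexponential, the minimal equation of $f_1$ is the second order equation obtained by eliminating $y_2$ from \eqref{eq:system}. By Andr\'e's theorem, the first component $y_1$ of every solution is holomorphic at $\zeta=-1$. So is
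\[
 y_2=\bigl(x-\e-g^2(\zeta+1)\bigr)y_1-(\zeta+1)y_1' .
\]
This contradicts Lemma \ref{lem:unique}.

\smallskip
\emph{Step 2. The system is irreducible over $\C(\zeta)$.} Otherwise it has a hyperexponential solution $\tilde y$ as in \eqref{eq:hyperexp}, which is independent of $f$. By Lemma \ref{lem:unique}, $\tilde y$ is holomorphic at neither of $\pm1$. Hence $a=x-\e$ and $b=x+\e$. The last relation in \eqref{eq:hyperexp} then shows that $a$ or $b$ equals $-\deg p$. At the corresponding point both $f$ and $\tilde y$ are meromorphic, contrary to Step 1.

\smallskip
\emph{Step 3. The differential Galois group contains $SL_2$.} An algebraic subgroup of $GL_2$ that does not contain $SL_2$ has a finite orbit on the set of lines \cite[\S4.3]{PS}. Such an orbit gives lines in $\overline{\C(\zeta)}{}^{\,2}$ that are invariant under the system. Expanded at infinity, each of them is spanned by a column of $\hat F$. By Step 2 the orbit therefore consists of two lines, defined over a quadratic extension of $\C(\zeta)$ that is unramified at infinity. The extension is also unramified at the ordinary points, so it is ramified at both $\pm1$.

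Thus the monodromies around $1$ and $-1$ both exchange the two lines, and both fix $f$. There is only one linear map with these two properties, and it is an involution of determinant $-1$. So the monodromy around infinity is trivial, and $x\pm\e\in\Z$ by Lemma \ref{lem:stokes}. But by \eqref{eq:wronskian} the two determinants are $e^{2\pi i(x\pm\e)}=1$, a contradiction.

\smallskip
\emph{Step 4. There is a rational reflection symmetry that preserves the line $\C f$.} Put $w=(\zeta+1)/2$. If the folded system were irreducible, Theorem \ref{thm:criterion} with $\rho=1$ and the solutions $y_-,y_+$ would give $[K:\Q]<[K:\Q]$. So the tensor product of \eqref{eq:system} with its pull-back by $\zeta\mapsto-\zeta$ is reducible, and the Galois group of their direct sum does not contain $SL_2\times SL_2$.

By Step 3 and the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Katz}, the two systems are isomorphic up to a twist of rank one. (In rank two the dual of a system is itself such a twist.) This means that there are $M\in GL_2(\C(\zeta))$ and a function $\chi$ with $\chi'/\chi$ rational such that
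\[
 (\iota y)(\zeta)=\chi(\zeta)M(\zeta)y(-\zeta)
\]
maps solutions to solutions. By \eqref{eq:wronskian}, $\chi^2\det M$ is a constant multiple of $\bigl(\frac{1-\zeta}{1+\zeta}\bigr)^{2\e}$. Also $\chi$ is meromorphic at the ordinary points. After moving a rational factor into $M$, we have
\[
 \chi=(1+\zeta)^a(1-\zeta)^b,\qquad 2a+2\e\in\Z .
\]

Suppose that $\iota f$ is independent of $f$. Their Wronskian is $\chi$ times a meromorphic function on $\C$, so $a\equiv x-\e$ and $b\equiv x+\e$ modulo $\Z$. Hence
\[
 a+b\equiv2x\equiv2a+2\e\equiv0\pmod\Z ,
\]
and both $f$ and $\iota f$ are single-valued near infinity. Lemma \ref{lem:stokes} gives $x\pm\e\in\Z$, so that $a,b\in\Z$. Then $\iota f$ is meromorphic, contrary to Step 1. We conclude that $\iota f\in\C f$. In particular $\chi$ is single-valued, hence rational, and we may take $\chi=1$.

\smallskip
\emph{Step 5. Conclusion.} The matrix $M$ is a rational solution of the linear system
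\[
 M'(\zeta)=A(\zeta)M(\zeta)+M(\zeta)A(-\zeta),
\]
which is defined over $K$. By Step 2 and Schur's lemma, its rational solutions form a line. So we may take $M\in GL_2(K(\zeta))$, and then $M(\zeta)M(-\zeta)=\nu I$ with $\nu\in K^\times$. Since $\iota f\in\C f$, we have $\iota y_-\in Ky_+$. This identity of formal series is preserved by every embedding, so $\iota^\sigma f_\sigma\in\C f_\sigma$ for all $\sigma$.

Let $L=K(\sqrt\nu)$. For each embedding $\sigma$ of $L$, the solution $f_\sigma$ is fixed by the conjugate of one of the two involutions $\pm\iota/\sqrt\nu$. One of the two signs occurs for at least half of the embeddings. This contradicts Proposition \ref{prop:parity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:rational}]
Let $Z\subset\cS$ be an algebraic set defined over $\Q$. The conjugates of an algebraic point of $Z$ lie in $Z$, so every algebraic point of $Z$ is in $\cJ$ by Theorem \ref{thm:orbit}. These points are dense in $Z$ for the complex topology, and $\cJ$ is closed. Hence $Z\subset\cJ$.

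For part (1) of the corollary, take for $Z$ the finite set of points $(g^2,\Delta^2,\e,\lambda)$ with $\lambda$ a root of the polynomial. Part (2) follows from the case of degree one, since the numbers $N\pm\e-g^2$ are rational.
\end{proof}

\begin{rem}
When $\e=0$ and $g^2,\Delta,\lambda\in\Q$, a parity eigenfunction has rational initial values at $\zeta=0$ up to a scalar. It is then an $E$-function, and irrationality already follows from Andr\'e's theorem and Lemma \ref{lem:unique}. This argument does not exclude quadratic eigenvalues, and it is not available for general bias, where nothing is known about the initial values.
\end{rem}

\section{Further discussion on algebraic eigenvalues}\label{sec:further}

\subsection{The hidden symmetry}

Let $\e=\ell/2$ with $\ell\in\Z$. By Corollary \ref{cor:rational} and \cite[\S3.4]{KRW}, for rational $g^2$ and $\Delta^2$ the rational eigenvalues are exactly the degenerate ones.

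In this case the Hamiltonian commutes with an operator $J_\ell$ that satisfies $J_\ell^2=p_\ell(\HRabi{\ell/2})$ for a polynomial $p_\ell$ \cite{MBB,RBW}. It is the product of $(-1)^{a^\dag a}$ and a matrix of polynomials in $a$ and $a^\dag$. We normalize $J_\ell$ so that their coefficients lie in $\Q(g,\Delta)$, as in the closed formula of \cite{KD}. The joint eigenvalues $(\lambda,\mu)$ of $\HRabi{\ell/2}$ and $J_\ell$ lie on the curve $\mu^2=p_\ell(\lambda)$ studied in \cite{RW}.

\begin{cor}
Let $g,\Delta>0$ be rational. If $(\lambda,\mu)$ is a joint eigenvalue with $\lambda$ non-Juddian and $\mu\ne0$, then it is neither a rational nor a quadratic point of this curve.
\end{cor}

\begin{proof}
Suppose that $L=\Q(\lambda,\mu)$ is a number field. The relations above are identities of differential operators combined with a reflection, so they hold on local solutions. Eliminating derivatives by means of \eqref{eq:system}, we see that $J_\ell/\mu$ acts on solutions as a map $\iota$ as in Proposition \ref{prop:parity}. It fixes the eigenfunction, so $[L:\Q]>2$.
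\end{proof}

\subsection{Mathieu and spheroidal eigenvalues}

Corollary \ref{cor:ramified} applies directly to the equation
\begin{equation}\label{eq:reduced}
 w(1-w)\Phi''+\bigl(\alpha(1-w)-\beta w\bigr)\Phi'+(b_0+b_1w)\Phi=0,
\end{equation}
where $\alpha,\beta\notin\Z_{\le0}$ and $b_1\ne0$. Its exponents are $0,1-\alpha$ at $w=0$ and $0,1-\beta$ at $w=1$, so the holomorphic solution at each of these points is unique up to a scalar. The exponential factors at infinity are $e^{\pm2\sqrt{b_1w}}$, and an entire solution is $O(\exp(C|w|^{1/2}))$. Hence, if \eqref{eq:reduced} has a non-zero entire solution, then $[\Q(\alpha,\beta,b_0,b_1):\Q]\ge3$.

\begin{cor}
\begin{enumerate}[$(1)$]
\item If $q\ne0$ and the Mathieu equation $y''+(a-2q\cos2v)y=0$ has a non-zero $2\pi$-periodic solution, then $[\Q(q,a):\Q]\ge3$.
\item If $c\ne0$, $m\in\Z_{\ge0}$, and the spheroidal equation
\[
 \bigl((1-z^2)y'\bigr)'+\Bigl(\chi-c^2z^2-\frac{m^2}{1-z^2}\Bigr)y=0
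\]
has a non-zero solution bounded on $(-1,1)$, then $[\Q(c^2,\chi):\Q]\ge3$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) there is a solution $\cos^iv\,\sin^jv\;\Phi(\cos^2v)$ with $i,j\in\{0,1\}$ and $\Phi$ entire. In (2) there is a solution $z^i(1-z^2)^{m/2}\Phi(z^2)$ with $i\in\{0,1\}$ and $\Phi$ entire (see \cite{MS}). The function $\Phi$ satisfies \eqref{eq:reduced}, with $(\alpha,\beta,4b_0,4b_1)$ equal to
\[
 \bigl(i+\tfrac12,\ j+\tfrac12,\ a+2q-(i+j)^2,\ -4q\bigr)\quad\text{and}\quad\bigl(i+\tfrac12,\ m+1,\ \chi-(m+i)(m+i+1),\ -c^2\bigr),
\]
respectively.
\end{proof}

For rational $q$, the irrationality of $a$ also follows from the classical continued fraction and Legendre's criterion. We have not found the exclusion of quadratic values in the literature.

\subsection{Transcendence}

Our results say that a non-Juddian algebraic eigenvalue must have conjugates that are not eigenvalues. They do not exclude, for instance, a cubic eigenvalue of the QRM whose two other conjugates lie outside the spectrum. The reason is that the eigenvalue condition makes $\tau_n$ small at one archimedean place, while the cost of the denominators is paid at all $d$ of them. We expect the following, which the present method does not reach.

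\begin{conject}\label{conj}
Every point of $\cS$ with algebraic coordinates lies in $\cJ$. In particular, for algebraic $g,\Delta>0$ and real algebraic $\e$, all non-Juddian eigenvalues of $\HRabi{\e}$ are transcendental.
\end{conject}

\end{document}
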